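\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Pseudoshattering Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a family of words in $[b]^k$ a clique if, for any two of its members, the
bipartite graph recording which pairs of symbols share a coordinate has a
cycle.  Alon and Sivashankar constructed large cliques and showed that they are
asymptotically optimal, and exactly optimal for large $k$ divisible by $b$.  By
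a longer stability argument they also proved optimality for $b=3$ and $k=3q+2$
with $q\ge5$.

We give short self-contained proofs of these results.  The stability argument
is reduced to the inspection of one gap in a cyclic order, followed by one
weighted count, and it now works for $q\ge3$.  The same method proves
optimality for every $b$ and all large $k\equiv-1\pmod b$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[k]=\{1,\dots,k\}$.  A set of columns of a binary matrix is shattered if
every binary pattern appears on it in some row.  The lemma of Sauer and Shelah
\cite{Sauer,Shelah} says that a matrix with many distinct rows has a large
shattered set.  Hanneke, Meng, Moran, and Shaeiri \cite{HMMS} recently proved a
version for larger alphabets, in which shattering is replaced by the
pseudo-shattering of Daniely and Shalev-Shwartz \cite{DS}.  One may also fix
the number of rows and ask how many sets of a given size can be shattered.  For
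binary matrices, see \cite{ASZ}; the case of pairs rests on a theorem of
Kleitman and Spencer \cite{KS}.

Alon and Sivashankar \cite{AS} considered pairs of columns over the alphabet
$[b]$.  Identify a word $x\in[b]^k$ with the partition of $[k]$ into its
nonempty level sets, which we call \emph{blocks}.  The \emph{overlap graph} of
$x$ and $y$ is the bipartite graph joining a block of $x$ to a block of $y$
whenever they intersect.  Two columns are pseudo-shattered precisely when this
graph has a cycle, and they are then called a \emph{cyclic pair}.  A
\emph{clique} is a family in which any two members form a cyclic pair, and
$m_b(k)$ is the largest size of a clique in $[b]^k$.  Words with the same
partition are not a cyclic pair, so nothing is lost by working with partitions.
As noted in \cite{AS}, Tur\'an's theorem expresses the maximum number of
pseudo-shattered pairs in a matrix with $k$ rows in terms of $m_b(k)$.

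Alon and Sivashankar found a clique of size $N_b(k)$, described below, and
conjectured that $m_b(k)=N_b(k)$ for fixed $b$ and large $k$.  They proved this
asymptotically, exactly for large $k$ divisible by $b$, and exactly for $b=3$
and $k=3q+2$ with $q\ge5$.  The last result is the hardest, because a clique
may contain words that omit a symbol.

We reprove all of these results.  Sections~\ref{sec:lower}, \ref{sec:linear}
and~\ref{sec:gaps} contain the construction and the two packing bounds.  The
arguments there are condensed forms of those in \cite{AS}, which build on the
methods of Lubell \cite{Lubell}, Meshalkin \cite{Meshalkin} and Katona
\cite{Katona}.

The main simplification is in Section~\ref{sec:three}, which treats $b=3$.  We
keep two ideas from \cite[Appendix~A]{AS}: a word with two blocks is charged to
cyclic orders that are not optimally packed, and such orders are found by
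pairing.  The proof in \cite{AS} determines an entire optimal packing by
solving a system of $3q+2$ equations, and then compares several global defect
sums with an incidence count.  We need only one word of the packing, and it can
be read off from a single gap.  The global comparison is replaced by a bound on
the weight received by one cyclic order.  The resulting proof covers all
$q\ge3$.

The shorter argument also extends to every alphabet size, a step proposed in
\cite[Section~5]{AS}.  The extension is stated in Section~\ref{sec:general} and
proved in Appendix~\ref{app}; nothing else depends on it.

\section{The Lower Bound}\label{sec:lower}

For $k\ge b$, write $k=bq+r$ with $0\le r<b$, and put
\[
W=(q!)^{b-r}((q+1)!)^r=(q!)^b(q+1)^r.
\]

\begin{definition}
A partition of $[k]$ is \emph{balanced} if it has $b$ blocks, each of size $q$
or $q+1$.  A balanced partition is \emph{good} if each block of size $q$ has a
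smaller minimum than each block of size $q+1$.  The number of good partitions
is $N_b(k)$.
\end{definition}

\begin{theorem}[\cite{AS}]\label{thm:lower}
The good partitions form a clique, and hence
\begin{equation}\label{eq:N}
m_b(k)\ge N_b(k)=\frac{k!}{b!\,W}\prod_{m=r+1}^{b}\frac{mq}{mq+r}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the overlap graph of distinct good partitions $x,y$ is a forest.
Delete their common blocks.  What remains has no isolated vertices, the same
number $m\ge1$ of vertices on each side, and fewer than $2m$ edges.  So each
side has a leaf.  A leaf is a proper subset of its neighbor, so the two have
sizes $q$ and $q+1$.  We obtain blocks $A,B$ of $x$ and $A',B'$ of $y$ with
$A\subset B'$, $A'\subset B$, $\abs A=\abs{A'}=q$ and $\abs B=\abs{B'}=q+1$.
This gives the contradiction
\[
\min B'\le\min A<\min B\le\min A'<\min B'.
\]

For the count, let $s_1\le\dots\le s_b$ be the balanced block sizes.  There are
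$k!/W$ ordered partitions $(A_1,\dots,A_b)$ with $\abs{A_i}=s_i$.  In a random
one, given $A_1,\dots,A_{i-1}$, the least remaining element lies in $A_i$ with
probability $s_i/(s_i+\dots+s_b)$.  The minima therefore increase with
probability $\frac1{r!}\prod_{m=r+1}^b\frac q{mq+r}$, which
gives~\eqref{eq:N}.
\end{proof}

\section{Packing Linear Orders}\label{sec:linear}

For a partition $x$, let $t(x)$ be its number of blocks and let
$\pi(x)=\prod_{A\in x}\abs A!$.  Put $\lambda=(q+1)^q/q!$.

\begin{lemma}\label{lem:line}
Two partitions of a linearly ordered set into intervals are not a cyclic pair.
\end{lemma}

\begin{proof}
On a cycle of the overlap graph, take a block whose last element $v$ comes
earliest.  Its two neighbors on the cycle meet it and end no earlier than $v$,
so both contain $v$.  But they are distinct blocks of one partition.
\end{proof}

\begin{lemma}\label{lem:fact}
Every partition $x$ of $[k]$ satisfies $\pi(x)\ge W\lambda^{b-t(x)}$.  If $x$
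has $b$ blocks and is not balanced, then $\pi(x)\ge\frac{q+2}{q+1}W$.
\end{lemma}

\begin{proof}
Let $f(a)=a!/\bigl(q!\,(q+1)^{a-q}\bigr)$.  Since $f(a+1)/f(a)=(a+1)/(q+1)$, we
have $f(q)=f(q+1)=1$, and $f(a)\ge\frac{q+2}{q+1}$ for all other $a$.  Now use
the identity $\pi(x)=W\lambda^{b-t(x)}\prod_{A\in x}f(\abs A)$.
\end{proof}

\begin{theorem}[\cite{AS}]\label{thm:linear}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every clique $C$ satisfies $\sum_{x\in C}t(x)!\,\pi(x)\le k!$.
\item If $\lambda>b$, then
\[
m_b(k)\le\frac{k!}{b!\,W}=N_b(k)\prod_{m=r+1}^b\Bigl(1+\frac r{mq}\Bigr)
\le\Bigl(1+\frac1q\Bigr)^{b-1}N_b(k).
\]
In particular, $m_b(k)=(1+O(b/q))N_b(k)$ as $q\to\infty$, and $m_b(k)=N_b(k)$
whenever $\lambda>b$ and $r=0$.
\item Let $M$ be the minimum of $t(x)!\,\pi(x)$ over all partitions of $[k]$,
and suppose that it is attained with $b^*$ blocks.  Then $m_b(k)\le k!/M$ for
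every $b$, with equality if $b^*$ divides $k$ and $b\ge b^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The blocks of $x$ are intervals in exactly $t(x)!\,\pi(x)$ linear orders of
$[k]$.  By Lemma~\ref{lem:line}, no order is counted for two members of $C$.
This proves (i).  If $\lambda>b$ and $t=t(x)\le b$, then Lemma~\ref{lem:fact}
gives $t!\,\pi(x)\ge t!\,b^{b-t}W\ge b!\,W$, so (ii) follows from (i)
and~\eqref{eq:N}.  The bound in (iii) is immediate from (i).  By
Lemma~\ref{lem:fact} with $b^*$ in place of $b$, the block sizes of a minimizer
are as equal as possible.  Hence, if $b^*$ divides $k$, then
$k!/M=N_{b^*}(k)$ by~\eqref{eq:N}, and the bound is attained.
\end{proof}

\section{Packing Cyclic Orders}\label{sec:cyclic}

The partition with one block belongs to no cyclic pair, so from now on all
partitions have at least two blocks.

\subsection{Gaps}\label{sec:gaps}

There are $(k-1)!$ oriented cyclic orders of $[k]$, and each has $k$
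\emph{gaps} between consecutive elements.  A cyclic order \emph{carries} $x$ if
all blocks of $x$ are arcs.  In that case $x$ \emph{occupies} the $t(x)$ gaps
between its blocks.  Exactly $(t(x)-1)!\,\pi(x)$ cyclic orders carry $x$.

\begin{lemma}[\cite{AS}]\label{lem:gaps}
Among the members of a clique carried by a cyclic order, no two occupy the same
gap.
\end{lemma}

\begin{proof}
Otherwise cut the circle at that gap and apply Lemma~\ref{lem:line}.
\end{proof}

Thus a cyclic order carries at most $q$ members with $b$ blocks.  Each such
member is carried by at least
\[
w=(b-1)!\,W
\]
orders, so there are at most $q(k-1)!/w$ of them.  This is the circular bound
\cite[Theorem~4.2]{AS}; any other number of blocks is covered by changing $b$.
By~\eqref{eq:N},
\begin{equation}\label{eq:top}
q(k-1)!=w\,N_b(k)\qquad\text{when }r=b-1.
\end{equation}
In this residue class it remains only to deal with the members that have fewer
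than $b$ blocks.  Given a clique $C$, call a cyclic order \emph{full} if it
carries $q$ balanced members of $C$.

\subsection{The top residue for three symbols}\label{sec:three}

Let $b=3$ and $k=3q+2$.  A balanced partition now has block sizes $q,q+1,q+1$,
and $w=2\,q!\,((q+1)!)^2$.  We denote a block by any string of its elements,
and write $D^{\rev}$ for the reverse of a string $D$.

\begin{theorem}\label{thm:three}
Let $k=3q+2$ with $q\ge3$.  Every clique $C\subseteq[3]^k$ has
$\abs C\le N_3(k)$, and the inequality is strict if some member of $C$ has two
blocks.  Consequently $m_3(k)=N_3(k)$.
\end{theorem}

\begin{lemma}\label{lem:half}
If $z=\{A,B\}$ belongs to $C$, then at least half of the orders carrying $z$
are not full.
\end{lemma}

\begin{proof}
Take an order carrying $z$.  List it from the beginning of a block of $z$ whose
size is not $q+1$, and write the list as
\[
\Omega=(a,S,D,c,U),
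\]
where $a,c$ are elements and $S,D,U$ are strings of length $q$.  We claim that
\begin{equation}\label{eq:force}
\text{if $\Omega$ is full, then }\{S,\ Dc,\ Ua\}\in C.
\end{equation}
Indeed, the $q$ balanced members occupy all $3q$ gaps not occupied by $z$, so
one of them occupies the gap after $S$.  Its block ending there is $S$ or $aS$.
It is not $aS$, because $z$ occupies the gap before $a$.  So it is $S$, and the
other two blocks, of size $q+1$, are $Dc$ and $Ua$.

Now assume $\abs A\ge\abs B$, so that $\abs A>q+1$.  List each order $\Omega$
carrying $z$ as above, from the beginning of $A$, and define
\[
\Omega'=
\begin{cases}
(a,D,S,c,U)&\text{if }\abs A\ge2q+1,\\
(c,U,D^{\rev},a,S)&\text{if }\abs A\le2q.
\end{cases}
\]
In the first case $aSD\subseteq A$, so $\Omega'$ carries $z$ and begins with
$A$.  In the second case $\abs B>q+1$, and $A=aSD_1$, $B=D_2cU$ with
$D=D_1D_2$, so $\Omega'$ carries $z$ and begins with $B$.  In both cases
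$\Omega'$ determines $\Omega$.

If $\Omega$ and $\Omega'$ were both full, then by~\eqref{eq:force} the clique
would contain
\[
\{Ua,\ Dc,\ S\}\qquad\text{and one of}\qquad
\{Ua,\ D,\ cS\},\quad\{U,\ aD,\ cS\}.
\]
These are three distinct partitions of the line $(U,a,D,c,S)$ into intervals,
so this contradicts Lemma~\ref{lem:line}.  Hence $\Omega\mapsto\Omega'$ maps
the full orders carrying $z$ injectively to those that are not full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $\eps=1/(q+2)$.  Every partition $z$ with two blocks satisfies
\begin{equation}\label{eq:num}
\pi(z)\ge\lfloor k/2\rfloor!\,\lceil k/2\rceil!>4\,q!\,(q+1)!\,(q+2)!=2w/\eps.
\end{equation}
For $q=3$ the strict inequality reads $86400>69120$.  When $q$ increases by
one, its right side is multiplied by $(q+1)(q+2)(q+3)$, and its left side by
three factors that are each at least $(k+1)/2\ge q+3$.

Give each member of $C$ weight $w$.  A member with three blocks divides its
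weight equally among the orders carrying it.  By Lemma~\ref{lem:fact}, each
share is at most $1$, and at most $1-\eps$ if the member is not balanced.  A
member with two blocks divides its weight equally among the orders that carry
it and are not full.  By Lemma~\ref{lem:half} and~\eqref{eq:num}, each of these
shares is less than $\eps$.

Suppose that an order receives shares from $u$ members with three blocks and
$v$ members with two.  Lemma~\ref{lem:gaps} gives $3u+2v\le3q+2$, so $u\le q$.
We claim that the $u$ members contribute at most $q-v\eps$.  This is clear if
$v=0$.  If $v=1$, the order is not full, so either $u<q$ or one of the $u$
members is not balanced.  If $v\ge2$, then $u\le q-(2v-2)/3\le q-v\eps$.

Thus every order receives at most $q$ in total, and less than $q$ if $v\ge1$.
Summing over all orders and using~\eqref{eq:top}, we get
\[
w\abs C\le q(k-1)!=w\,N_3(k),
\]
with strict inequality if some member has two blocks.
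Theorem~\ref{thm:lower} supplies a clique of size $N_3(k)$.
\end{proof}

\subsection{The top residue for larger alphabets}\label{sec:general}

The forcing step~\eqref{eq:force} has an analogue for every $b$, which leads to
the following result.

\begin{theorem}\label{thm:general}
Let $b\ge3$ and $k=bq+b-1$, and suppose that $2^q\ge(b-1)!\,k^3$.  Then
$m_b(k)=N_b(k)$, and every word in a maximum clique uses all $b$ symbols.
\end{theorem}

For fixed $b$ the hypothesis holds for all large $q$.  See Appendix~\ref{app}
for the proof.

\section{Concluding Remarks and Open Problems}

Some lower bound on $q$ is needed in Theorem~\ref{thm:three}, since
$m_3(5)\ge N_2(5)=4$ while $N_3(5)=3$.  Our argument does not decide the
remaining case $q=2$.

By Theorems~\ref{thm:linear} and~\ref{thm:general}, the conjecture of Alon and
Sivashankar holds for $k\equiv0,-1\pmod b$.  We do not settle the other
residues.  There the bound $q(k-1)!/w$ exceeds $N_b(k)$, so one has to show
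that many cyclic orders fail to be full even when all members are balanced.
The first open case is $b=3$ and $k\equiv1\pmod3$.

\appendix
\section{The Forcing Argument for General \texorpdfstring{$b$}{b}}\label{app}

Let $b\ge3$, $n=q+1\ge2$ and $k=bn-1$, and fix a clique $C\subseteq[b]^k$.  A
balanced partition has one block of size $q$ and $b-1$ blocks of size $n$.

\begin{lemma}\label{lem:general}
If $z\in C$ has $t<b$ blocks, then at least a $1/k$ fraction of the orders
carrying $z$ are not full.
\end{lemma}

\begin{proof}
Call a gap of a full order \emph{free} if none of the $q$ balanced members
occupies it.  The gaps occupied by $z$ are free.  Each balanced member occupies
one of any $n=q+1$ consecutive gaps, so at most one of these gaps is free.  We
may therefore assume that all blocks of $z$ have size at least $n$, as
otherwise no order carrying $z$ is full.

Let $A$ be a block of $z$ with $hn<\abs A<(h+1)n$ for some integer $h\ge1$.
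Let $\Omega=(v_1,\dots,v_k)$ be a full order carrying $z$, listed from the
beginning of $A$, and put $X=(v_2,\dots,v_{hn})$.  The gap after $v_{hn}$ is
within distance $q$ of the free gap at the end of $A$, so a balanced member
occupies it.  The $h$ blocks of this member that precede the gap cannot all
have size $n$, because the gap before $v_1$ is free.  Hence they include the
block of size $q$, and their union is $X$.  We have shown:
\begin{itemize}
\item[$(*)$] some member of $C$ cuts $X$ into $h$ intervals and cuts
$(v_{hn+1},\dots,v_k,v_1)$ into intervals of length $n$.
\end{itemize}
Now take $A$ to be a largest block whose size is not divisible by $n$.  It
exists because $k\equiv-1\pmod n$.

\medskip\noindent\textbf{Case 1: $\abs A>2n$.}
Here $h\ge2$.  Group the orders carrying $z$ into classes of size $hn-1$ by
rotating the string $X\subset A$ and fixing everything else.  Suppose that all
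orders in one class are full.  The members given by $(*)$ have the same blocks
outside $X$, so their restrictions to $X$ form a clique.  On the circle formed
by $X$, each restriction occupies $h$ gaps, and every gap is occupied.  By
Lemma~\ref{lem:gaps}, $h$ divides $hn-1$, which is false.  So every class
contains an order that is not full.

\medskip\noindent\textbf{Case 2: $\abs A=2q+1$.}
Write $\Omega=(a,S,D,c,U)$ with $A=aSD$, where $a,c$ are elements and
$\abs S=\abs D=q$.  Pair it with $\Omega'=(a,D,S,c,U)$.  If both are full, then
$(*)$ gives two members that partition the line $(U,a,D,c,S)$ into intervals.
They are distinct, since their blocks of size $q$ are $S$ and $D$.  This
contradicts Lemma~\ref{lem:line}, so at least half of the orders carrying $z$
are not full.

\medskip\noindent\textbf{Case 3: $n<\abs A\le2q$.}
Since $\abs A\not\equiv-1\pmod n$, there is another block $B$ whose size is not
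divisible by $n$, and $n<\abs B\le\abs A$.  In a $1/(t-1)$ fraction of the
orders carrying $z$, the block $B$ immediately precedes $A$.  List such an
order from the beginning of $A$ as $\Omega=(a,S,D,c,U)$, where $a,c$ are
elements and $\abs S=\abs U=q$.  Then $aS\subset A$ and $cU\subset B$, so
$\Omega'=(c,U,D^{\rev},a,S)$ carries $z$ and begins with $B$.  If both are
full, apply $(*)$ to $\Omega$ with $A$ and to $\Omega'$ with $B$.  We again get
two partitions of the line $(U,a,D,c,S)$ into intervals, now with blocks $S$
and $U$ of size $q$, a contradiction.  The map $\Omega\mapsto\Omega'$ is
injective, so each order lies in at most two of these pairs.  Hence the
fraction of orders that are not full is at least $1/(2t-2)\ge1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Each member of $C$ again receives weight $w$.  Members with $b$ blocks divide
it equally among all orders carrying them, and the other members divide it
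equally among the orders that carry them and are not full.  By
Lemmas~\ref{lem:fact} and~\ref{lem:gaps}, the members with $b$ blocks
contribute at most $q$ to any order, and at most $q-1/(q+2)$ to an order that
is not full.

Since $\lambda=\prod_{i=1}^q(1+1/i)^i\ge2^q$, Lemmas~\ref{lem:fact}
and~\ref{lem:general} show that each share of a member with fewer blocks is at
most
\[
\frac{kw}{W\lambda}\le\frac{k\,(b-1)!}{2^q}\le\frac1{k^2}.
\]
An order carries at most $k/2$ members, so these shares add up to less than
$1/(q+2)$.  Thus every order receives at most $q$, and an order that is not
full receives less.  By~\eqref{eq:top}, $\abs C\le N_b(k)$, with strict
inequality if some member has fewer than $b$ blocks.
Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\end{document}
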